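\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs,longtable}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}

\title{Automorphisms of finite order of O'Grady's tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to conjugacy, the actions on the second integral cohomology of all finite groups of automorphisms of irreducible holomorphic symplectic manifolds of OG10 type. There are $369$ non-trivial actions. Among them $121$ have composite order, and $73$ of these are not algebraically trivial. The proof uses no computer enumeration.
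\end{abstract}
\maketitle

\section{Introduction}
A compact K\"ahler manifold $X$ is irreducible holomorphic symplectic (ihs) if it is simply connected and its holomorphic $2$-forms are the multiples of a symplectic form $\sigma_X$. It is of OG10 type if it deforms to O'Grady's ten-dimensional example.

By a theorem of Giovenzana--Grossi--Onorati--Veniani \cite{GGOV}, a finite group of automorphisms of such a manifold acts faithfully on $\sigma_X$. Hence it is cyclic, say of order $n$, and it has a unique generator $f$ with $f^*\sigma_X=e^{2\pi i/n}\sigma_X$. We call this generator \emph{normalized}. Billi--Grossi \cite[Theorem 1.1]{BG} list the invariant and coinvariant lattices that occur when $n$ is prime. Here we remove the hypothesis on the order, and we determine the action itself.

\subsection{Automorphisms of ihs manifolds}
If $X$ is of OG10 type, a marking identifies $H^2(X,\Z)$ with
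\[L=U^{3}\oplus E_8(-1)^{2}\oplus A_2(-1),\]
and $\operatorname{Aut}(X)$ acts faithfully on this lattice \cite{Rap,MW}. We call $g\in O(L)$ \emph{effective} if it corresponds to $f^*$ for a normalized automorphism $f$ of finite order $n\ge2$ of some marked $X$. With $\Phi_d$ the $d$-th cyclotomic polynomial, we write
\[L_d=\ker\Phi_d(g),\qquad T=L_n,\qquad C=(L_1\oplus T)^\perp,\qquad r=24-\rk T.\]
For a very general $X$ with this action, $T$ is the transcendental lattice and $r$ is the Picard number. The action is \emph{algebraically trivial} if $C=0$, which is automatic for $n$ prime.

For odd primes, conjugacy classes are determined by Brandhorst--Cattaneo \cite{BC}. Algebraically trivial actions of composite order are classified by Muller \cite{Mul} for all known deformation types. For K3 surfaces, all finite groups are classified with computer assistance by Brandhorst--Hofmann \cite{BH}. We take from these three papers the method of gluing hermitian lattices. Sphere packing bounds were applied to OG10 type in \cite{GGOV}. Finite groups of symplectic birational transformations are the subject of \cite{MM}.

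\subsection{Contents of the paper}
In Section~\ref{s:prel} we collect the lattice theory and recall the consequences of the Torelli theorem. In Sections~\ref{s:pp}--\ref{s:two} we find all possible invariants, and in Section~\ref{s:conj} we show that they determine the action.

\begin{theorem}[see Theorem~\ref{t:main}]
There are exactly $369$ conjugacy classes of effective isometries in $O(L)$. They are distributed by order as follows.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{l*{17}{c}}
\toprule
$n$&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\
classes&176&50&14&8&34&5&3&12&11&3&4&1&9&4&1&1&6\\
\midrule
$n$&19&21&22&23&25&26&27&28&33&34&36&38&42&44&50&54&66\\
classes&1&3&3&3&1&2&2&1&1&1&1&2&2&1&1&1&1\\
\bottomrule
\end{tabular}
\end{center}
The $121$ classes of composite order correspond bijectively to the entries of Tables~\ref{tab:A} and~\ref{tab:B}.
\end{theorem}

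The main novelty lies in the $73$ classes with $C\ne0$, and in the proof that there are no others. We rederive the algebraically trivial cases because the argument needs them. The tables have the following consequence.

\begin{corollary}
Let $g$ be effective. Then $\rk C\le7$ and $g|_C$ has order at most $6$, and both bounds are attained. If the order of $g$ is a power of $2$, then $C=0$.
\end{corollary}

Order $6$ requires a theta series identity, which also gives the next statement.

\begin{theorem}[see Proposition~\ref{p:six}]
An effective isometry of order $3$, whose invariant lattice has rank $r$ and discriminant group $(\Z/3)^s$, is the square of an effective isometry of order $6$ if and only if $r\equiv 2s+2\pmod 8$.
\end{theorem}

As in \cite{BG,BC,Mul}, the classification concerns the action on cohomology. It does not separate the birational models on which a given action is regular.

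\section{Preliminaries}\label{s:prel}
\subsection{Lattices}
Root lattices are positive definite, $[k]$ has rank one and square $k$, and $[a,b,c]$ has Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. A superscript $+$ denotes an overlattice. We write $A_M$ for the discriminant form of $M$, $A_{M,\ell}$ for its $\ell$-part, and $M^{(\ell)}\subset M^\vee$ for the preimage of $A_{M,\ell}$. A finite quadratic form $A$ has a signature $\sign A\in\Z/8$, and \emph{Milgram's formula} says that $\sign A_M\equiv l_+-l_-$ for $M$ even of signature $(l_+,l_-)$. The form $A_L$ has a generator of square $-2/3$, and $\sign A_L=-2$. If $p$ is odd and $A_{M,p}$ is elementary, $\tau(M)=\pm$ denotes the Legendre symbol of the determinant of its bilinear form, multiplied by $p$ to take values in $\F_p$.

\begin{lemma}[{\cite[Chapter 1]{CS}, \cite[Table 3]{CE}}]\label{l:pack}
A positive definite lattice of rank $c$ and minimum at least $6$ has determinant at least $B_c$, where
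\[\begin{array}{c|ccccccccccc}
c&1&2&3&4&5&6&7&8&9&10&11,\dots,21\\\hline
B_c&6&27&108&324&972&2187&4374&6561&10500&16000&19000
\end{array}\]
For $c=4,6,8$, equality holds only for $D_4(3)$, $E_6(3)$, $E_8(3)$.
\end{lemma}

\begin{lemma}\label{l:small}
The indecomposable positive definite integral lattices in the following ranges are:
\begin{center}
\begin{tabular}{lll}
determinant&rank&lattices\\\hline
$1$ or $2$&$\le10$&$\Z$, $E_8$, $A_1$, $E_7$\\
$3$&$\le6$&$[3]$, $A_2$, $E_6$\\
$5$, $\tau=+$&$\le9$&$[5]$, $A_4$, $(D_7\oplus[20])^+$\\
$5$, $\tau=-$&$\le7$&$[2,1,3]$, $(E_6\oplus[15])^+$\\
$7$, $\tau=-$&$\le6$&$(A_2\oplus[21])^+$, $A_6$\\
$7$, $\tau=+$&$\le6$&$[7]$, $[2,1,4]$, $(D_5\oplus[28])^+$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
The unimodular lattices of rank at most $11$ are $\Z^j$ and $E_8\oplus\Z^j$. By gluing, the other lattices are the orthogonal complements in these of, row by row: $[2]$; $[3]$ or $A_2$; $[5]$; $[2,1,3]$; $[7]$; $(A_2\oplus[21])^+$. Listing the embeddings gives the table.
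\end{proof}

We use Nikulin's existence criterion \cite[Theorem 1.10.1]{Nik}, which reduces to Milgram's formula when the rank exceeds the length of the discriminant group. Call an even lattice $M$ \emph{rigid} if it is unique in its genus and $O(M)\to O(A_M)$ is onto. An indefinite $M$ is rigid if its rank is at least $2$ plus the length of $A_M$ \cite[Theorem 1.14.2]{Nik}.

A $2$-elementary form $A'$ is determined by its length $b$, its signature, and $\delta\in\{0,1\}$, which vanishes when all squares are integers. It exists if and only if $\sign A'\equiv b\pmod2$, and $4\mid\sign A'$ when $\delta=0$, and moreover: $\delta=\sign A'=0$ if $b=0$; $\sign A'=\pm1$ if $b=1$; $\delta=0$ if $b=2$ and $\sign A'=4$ \cite[\S3.6]{Nik}.

\begin{lemma}\label{l:2el}
Let $\eps\in\{0,1\}$ and $l_+\in\{1,2\}$. An even lattice of signature $(l_+,l_-)$, rank $\rho$ and discriminant form $A'\oplus A_L^{\eps}$ exists if and only if Milgram's formula holds, $b\le\rho$, and $\sign A'=4\eps$ in case $b=\rho$ and $\delta=0$. Such a lattice is rigid.
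\end{lemma}
\begin{proof}
If $b=\rho$ and $\delta=0$, the lattice is $M(2)$ with $M$ even and $A_M=A_L(-1)^\eps$. This gives the last condition, and Nikulin's criterion imposes no others. For $\rho\ge3$ rigidity follows from \cite[Theorem 1.14.2]{Nik}, which allows $b=\rho$ when $A'$ has a summand of length $2$ with $\delta=0$; this holds for $b\ge3$. The remaining lattices are $[2]$, $[2]^2$, $A_2(2)$, $U$, $U(2)$, $[2]\oplus[-2]$ and $[2]\oplus[-6]$, which are checked directly. For the last one, use $-1$ and $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$.
\end{proof}

\subsection{Hermitian lattices}
A \emph{$\Phi_n$-lattice} is an even lattice $T$ with an isometry $g$ such that $\Phi_n(g)=0$. It is \emph{normalized} if both $T$ and the real space $\ker(g+g^{-1}-2\cos\frac{2\pi}n)$ have signature $(2,*)$. In this subsection $n\ge3$ and $n\not\equiv2\pmod4$; for $n\equiv2\pmod4$ one applies the results to $g^2$. The lattice $T$ is the trace lattice of a hermitian lattice over $\cO=\Z[\zeta_n]$, of some rank $m$.

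\begin{lemma}\label{l:local}
Consider $\Phi_n$-lattices over $\Z_\ell$ of $\cO$-rank $m$, with discriminant form $A$.
\begin{enumerate}
\item If $n$ is not a power of $\ell$, there is a unique unimodular one. Every form killed by the radical of $\ell\cO$ and generated by at most $m$ elements occurs. A prime $\mathfrak p=\bar{\mathfrak p}$ contributes $4\dim_{\cO/\mathfrak p}A_{\mathfrak p}$ to its signature, and a pair $\mathfrak p\neq\bar{\mathfrak p}$ contributes $0$.
\item Let $n$ be a power of $\ell$ and let $g$ act trivially on $A$. Then $A\cong(\Z/\ell)^a$ with $a\le m$ and $a\equiv m\pmod 2$. If $\ell=2$, then moreover $m$ is even and $\delta=0$. Each such pair $(m,A)$ comes from exactly one lattice.
\item If $\ell$ is odd, any equivariant isometry between the discriminant forms of two such lattices lifts to an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Jordan decompositions and the classification of modular hermitian lattices \cite{Jac}. In (1) the extension over the real subfield is unramified. So there are orthogonal bases, and a hermitian line over a finite field has normalized Gauss sum $-1$.

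In (2) put $\pi=1-\zeta_n$. There are two Jordan components: a unimodular one, and one of rank $a$ which is $\pi$ times its dual. For $\ell$ odd the first is hyperbolic and the second is diagonal, of either determinant. For $\ell=2$ let $h$ be the hermitian form whose constant coefficient, in the basis of powers of $\zeta_n$, is the bilinear form. Evenness means $h(x,x)\in\pi^2\cO$. Both components are therefore alternating modulo $\pi$ after rescaling, and have even rank. The first is hyperbolic. The second is determined by rank and determinant, and is a sum of planes $\left(\begin{smallmatrix}0&\pi\\\bar\pi&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\pi\bar\pi&\pi\\\bar\pi&\pi\bar\pi\end{smallmatrix}\right)$. These give the two forms of length $2$ with $\delta=0$.

In (3) split off the unimodular components, which are determined by their rank, and choose an $\cO$-linear lift $\phi$. Then $\phi(\phi^*\phi)^{-1/2}$ is an isometric lift, the binomial series being convergent for $\ell$ odd.
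\end{proof}

\begin{lemma}\label{l:global}
\textup{(1)} Local $\Phi_n$-lattices of rank $m$, almost all unimodular, are the completions of a normalized one if and only if the signatures of their discriminant forms add up to $4-m\varphi(n)$.

\textup{(2)} Let $\varphi(n)\le20$, and let $T,T'$ be normalized, with an isomorphism $\phi\colon T\otimes\widehat\Z\to T'\otimes\widehat\Z$. Assume:
\begin{itemize}
\item[$(*)$] for each unit $u$ of $\cO\otimes\widehat\Z$ there is a root of unity $\xi\in\cO$ such that $\xi u/\bar u$ is the determinant of an automorphism of $T\otimes\widehat\Z$ that is trivial on $A_T$.
\end{itemize}
Then some isomorphism $T\to T'$ agrees with $\phi$ on $A_T$.
\end{lemma}
\begin{proof}
(1) Local hermitian spaces come from a global one exactly when their determinant is a non-norm at an even number of places (Landherr). Changing the determinant at one finite place changes the Hasse invariant of the trace form \cite[Theorem 2.7]{Mil}, hence changes the sum of signatures by $4$. So the parity condition is equivalent to Milgram's formula.

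(2) By the Hasse principle we may regard $\phi$ as an adelic point of the unitary group of $T\otimes\mathbb Q$. The ring $\cO$ is principal \cite[Chapter 11]{Was}. By Hilbert 90, $\det\phi$ is a global element of norm one times some $u/\bar u$. By $(*)$ we may assume $\det\phi=1$. The special unitary group is trivial or non-compact at a real place, and we conclude by strong approximation \cite{Shi}.
\end{proof}

\subsection{Automorphisms of ihs manifolds of OG10 type}
A \emph{wall} is a vector of $L$ of square $-2$ or $-4$, or a vector of $3L^\vee$ of square $-6$ or $-24$. The Kähler cone of $X$ is a chamber of the positive cone for the walls in $\NS(X)$ \cite{MO}, and the monodromy group is $O^+(L)$ \cite{Ono}.

\begin{proposition}\label{p:eff}
An isometry $g$ of order $n\geq2$ is effective if and only if $L_1$ has signature $(1,*)$, $T$ is normalized, and $C$ contains no wall.
\end{proposition}
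\begin{proof}
An automorphism of finite order fixes a K\"ahler class, which is orthogonal to $C\subset\NS(X)$. This gives necessity. Conversely, take a very general period in the $e^{2\pi i/n}$-eigenspace, so that $\NS=T^\perp$. A general positive vector of $L_1\otimes\mathbb R$ is orthogonal to no wall of $T^\perp$. Up to sign it is therefore a K\"ahler class on a marked manifold with this period \cite[\S5]{Mar}. Since $g\in O^+(L)$ is a Hodge isometry fixing it, $g$ comes from an automorphism \cite[Theorem 1.3]{Mar}.
\end{proof}

From now on $g$ is effective of order $n$, and so $g^{n/d}$ is effective for $1<d\mid n$. We put $K=C(-1)$, $m_d=\rk L_d/\varphi(d)$ and $m=m_n$. Then $\varphi(n)\le22$, the lattice $K$ has minimum at least $6$, and
\begin{equation}\label{e:milgram}\sign A_T\equiv r-4\pmod 8.\end{equation}

For a prime $\ell$, the lattice $L\otimes\Z_\ell$ is an orthogonal sum of \emph{blocks} indexed by the divisors $e$ of $n$ prime to $\ell$. Block $e$ is the saturation of $\bigoplus_iL_{e\ell^i}\otimes\Z_\ell$. All blocks are unimodular except one, which has $\ell=3$, and $e=1$ or $2$ according as $g$ acts on $A_L$ by $1$ or $-1$. We make it unimodular by gluing an eigenvector $w$ of square $6$ with the same eigenvalue.

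\begin{lemma}\label{l:glue}
Let $d\ge3$ or $\ell\ne3$. Then $A_{L_d,\ell}$ has a filtration indexed, in any prescribed order, by the $d'\ne d$ in the block of $d$. The quotient for $d'$ is generated by $\min(m_d,m_{d'})$ elements over the ring $\Z[x]/(\Phi_d,\Phi_{d'})$, which has order $\ell^{\varphi(\min(d,d'))}$. Here $m_{d'}$ is increased by one if $w$ is added to $L_{d'}$.
\end{lemma}
\begin{proof}
In the unimodular block, $A_{L_d,\ell}$ is a quotient of $(L_d^\perp)^\vee$, which is filtered by modules of rank $m_{d'}$ over $\Z_\ell\otimes\Z[\zeta_{d'}]$. It is also a torsion module with $m_d$ generators over the Dedekind ring $\Z[\zeta_d]$, and so are its subquotients.
\end{proof}

Suppose the exceptional block involves only $M=L_e$ and $N=L_{e3^i}$. After adding $w$, both eigenlattices are $3$-elementary. In the first one, $w$ either spans an orthogonal summand or lies in a unimodular plane. Hence
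\begin{equation}\label{e:pos}
A_{N,3}\cong A_{M,3}(-1)\oplus A_L\qquad\text{or}\qquad A_{M,3}\cong A_{N,3}(-1)\oplus A_L .
\end{equation}
We say that $A_L$ \emph{lies in} $N$, respectively in $M$. This means that the lattice contains a primitive vector of divisibility $3$ in $L$.

Existence is always proved in the same way. Given blocks for all $\ell$, and global eigenlattices with the prescribed completions and signatures, gluing gives an even lattice of signature $(3,21)$ with discriminant form $A_L$. This lattice is $L$.

\section{Automorphisms of prime power order}\label{s:pp}

\begin{proposition}\label{p:triv}
Effective isometries of order $n=p^k\ge3$ with $C=0$ have $r=24-m\varphi(n)>0$ and $A_T\cong(\Z/p)^a$. They exist exactly when $a\le m$, $a\equiv m\pmod2$, $a>0$ unless $r\equiv4\pmod8$, and:
\begin{itemize}
\item if $p\ge5$, then $a<r$;
\item if $p=3$, then $A_{L_1}\cong(\Z/3)^s$ with $s=a\pm1$ and $0\le s\le r$, where $s\in\{0,r\}$ only if $r\equiv2\pmod8$;
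\item if $p=2$, then $m$ is even and $a\le r$, where $a=r$ only if $8\mid r$.
\end{itemize}
\end{proposition}
\begin{proof}
Lemmas~\ref{l:local} and~\ref{l:global} give the conditions for $T$, whose discriminant form is fixed by $a$ and \eqref{e:milgram}. The form $A_{L_1}$ is then given by gluing and \eqref{e:pos}. The other conditions are those for the existence of $L_1$, by Nikulin's criterion and Lemma~\ref{l:2el}.
\end{proof}

For $n=3$ there are $50$ triples $(r,a,s)$. We note that
\begin{equation}\label{e:ras}
s\le\min(8,13-r/2),\qquad a\le5,4,3\ \text{ for }\ m=9,10,11,\qquad s\le4\ \text{ for }\ r=6.
\end{equation}

\begin{proposition}\label{p:2pow}
If $n$ is a power of $2$, then $C=0$.
\end{proposition}
\begin{proof}
Let $n\ge4$. By induction applied to $g^2$ we have $C=L_2$; suppose its rank $c$ is positive. Put $\eps=1$ if $A_L$ lies in $C$, and $\eps=0$ otherwise. By Lemma~\ref{l:glue}, $A_{K,2}$ is killed by $4$ and has order at most $2^{x+y}$, where $x=\min(c,m_1)$ and $y=\min(c,m)$. As $2x+2y\le c+m_1+2m\le24$, we get $\det K\le3^\eps\min(4^c,2^{12})$. Lemma~\ref{l:pack} gives $c\le9$, and $c\in\{5,6\}$ if $\eps=0$.

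Let $K'=K$ if $\eps=0$. Otherwise let $K'$ be the overlattice of index $3$ of $K\oplus\Z h$, where $h^2=3$. The subgroup $2A_{K'}$ is isotropic for the bilinear form, and its orthogonal is killed by $2$. A maximal isotropic subgroup containing it defines an integral lattice $N$ with $2N\subset K'\subset N$. We have $\det N\le2$, because $x\mapsto(x,x)$ is additive on a $2$-elementary group.

The lattice $N$ has rank $5$ or $6$, or is odd of rank at most $10$. By Lemma~\ref{l:small} it contains a vector $v$ of square $1$. If $v\in K\otimes\mathbb Q$, then $2v\in K$ has square $4$. Otherwise we may assume $(v,h)=1$, and $2(3v-h)\in K\cap3K^\vee$ has square $24$. Both are walls.
\end{proof}

For odd prime powers, $C\ne0$ requires $n=9$ or $27$, and $C=L_3$, for reasons of rank.

\begin{proposition}\label{p:nine}
Let $n\in\{9,27\}$ and $C\ne0$. Then $K=A_2(3)$. The triples $(r,a,s)$ of $g^{n/3}$ that occur are $(12,4,3)$, $(12,4,5)$, $(6,3,4)$, $(6,5,4)$ for $n=9$, and $(6,3,4)$ for $n=27$.
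\end{proposition}
\begin{proof}
Put $j=m_3$. Then $\det K\le3^{\min(j,m_1+1)+2\min(j,m)}$. Lemma~\ref{l:pack} leaves $j\le2$ with $\det K=27^j$, or else $m=2$ and $K=E_6(3)$ or $E_8(3)$. In the latter cases $A_K$ has length $2j$, so $(1-g)A_K$ needs $j>m$ generators over $\Z[\zeta_3]$. This contradicts Lemma~\ref{l:glue}. In the former case $K=3(1-g)K^\vee$, so $K(1/3)$ is a unimodular Eisenstein lattice of rank $j\le2$. Thus $K=A_2(3)^j$.

The invariant elements of $A_C$ are isotropic, so $A_L$ does not lie in $C$. Hence $L$ projects onto $C^\vee$. Choose $y\in L\otimes\Z_3$ projecting to a vector of square $-2/9$, and put $R=\Z_3[x]/((x^3-1)\Phi_n)$. The element $(1-x)^2\Phi_n$ spans the socle of $R/3R$, and $((1-g)^2\Phi_n(g)y,y)=-1$. Therefore $Ry$ is free over $R$ and unimodular, and it splits off.

Two invariant unimodular forms on $R$ which agree on the $\Phi_3$-component differ by a unit $u=\bar u$ equal to $1$ on that component. As $R$ is local, $u$ has a square root with the same properties. So $Ry$ is unique, by an isomorphism that is the identity on $A_2(-3)$. To describe it, glue $[-3]$ to $A_2(-1)$ if $n=9$, or to $E_6$ if $n=27$. Let $g^3$ act trivially on $[-3]$ and with characteristic polynomial $\Phi_{n/3}$ on the root lattice, and induce to $\langle g\rangle$. The eigenlattices of the result are $[-9]$, $A_2(-3)$, and $A_2(-1)^3$ or $E_6^3$. The last one has a discriminant form of length $3$ and signature $2$.

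After splitting off $j$ such summands, we are left with a block as in \eqref{e:pos}. It has lengths $a'=a-3j$ and $s'=s-3j$, with $a'\le m-j$ and $a'\equiv m-j\pmod2$. By \eqref{e:milgram} the form of length $a'$ has signature $r-4-2j$. For $n=9$ this excludes $m=j$. For $r=6$ we have $s\le4$, so $j=1$ and $s'=1$. Only the stated triples remain.

They occur: $T$ exists by Lemma~\ref{l:global}, and with $V=[0,3,-2]$ we take $L_1=V\oplus E_8(-1)$ for $(12,4,3)$, $L_1=V\oplus E_6(-1)\oplus A_2(-1)$ for $(12,4,5)$, and $L_1=V\oplus A_2(-1)$ for $r=6$.
\end{proof}

\section{The other orders not congruent to \texorpdfstring{$2$ modulo $4$}{2 modulo 4}}\label{s:other}

\begin{lemma}\label{l:Lp}
If $n=2p$ with $p$ an odd prime, then $L_p=0$.
\end{lemma}
\begin{proof}
Suppose $x=m_p>0$, so that $p\le11$, and put $y=m_{2p}$. The invariant $a$ of $g^2$ splits as $a'+a''$ according to $L_p$ and $L_{2p}$, with $a'\le x$ and $a'\equiv x\pmod2$. We have $\det L_p\le p^{a'}2^{(p-1)\min(x,y)}$, which contradicts Lemma~\ref{l:pack} for $p=7,11$.

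For $p=3,5$ write $\det L_p=p^{a'}2^{(p-1)z}$, with $z\le\min(x,y)$. We claim that
\begin{equation}\label{e:bad}z=y,\qquad a''=0,\qquad (p-1)y=8.\end{equation}
This is absurd. Indeed $L_{2p}(1/2)$ would be unimodular of signature $(2,6)$, and even because it has an isometry of odd order without fixed vectors.

For $p=5$, Lemma~\ref{l:pack} leaves only $x=a'=3$ and $y=z=2$. As $a<r=4$, we get \eqref{e:bad}.

Let $p=3$. If $z=x$, then $x\le5$ and $L_3(-1/2)$ is even, of minimum at least $4$ and determinant at most $3^x<(2/3)^{2x}B_{2x}$. So $z<x$. Lemma~\ref{l:pack} now gives $x\ge5$ and $4^z3^{a'}\ge16000$. If $z\le3$, this forces $a'\ge6$ and $x+y\ge9$, against \eqref{e:ras}. If $z=5$, then $x=6$ and $a'\le2$, which is too small. So $z=4$ and $a'\ge4$. By \eqref{e:ras}, $(x,y,a')$ is $(5,4,5)$ or $(6,4,4)$, and $a=a'$. This gives \eqref{e:bad}.
\end{proof}

\begin{proposition}\label{p:other}
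Suppose that $n\not\equiv2\pmod4$ is not a prime power. Then the invariants that occur are those in Table~\ref{tab:A}.
\end{proposition}
\begin{proof}
If $C=0$, then $T$ is unimodular, and the only condition is $r\equiv4\pmod8$. Below, all determinant bounds come from Lemma~\ref{l:glue} and are compared with Lemma~\ref{l:pack}.

\emph{The orders $n=3p$ with $p=5,7,11$.} Write $|A_{L_3,p}|=p^{2z}$ and $|A_{L_p,3}|=3^{(p-1)z'}$, with $z,z'\le m$. These forms are opposite to the two primary parts of $A_T$. By Lemma~\ref{l:local}(1) and \eqref{e:milgram}, $z+z'$ is odd for $n=15$, $z'=0$ for $n=21$, and $z=0$ for $n=33$, where $L_{11}=0$ by rank. Hence $C=0$ for $n=33$, and $L_7=0$ for $n=21$.

For $n=15$, the bound $\det L_5\le5^{m_5}81^{z'}$ leaves $L_5=0$ or $A_4(-3)$. If $z=2$, then $z'=1$ and no room is left for $L_1$. Thus for $n=15,21$ we have $z\le1$ and $\det L_3\le p^23^{\min(m_3,m_1+1)}$. This leaves $L_3=0$, $L_3=A_2(-p)$, or $p=7$, $m_3=2$, $\det L_3=441$. The last case is an integral binary Eisenstein form of determinant $7$ and minimum $\mu\ge3$. In a reduced basis its off-diagonal entry has $|\beta|^2\le\mu^2/3$. So $\mu=3$ and $|\beta|^2\equiv2\pmod3$, which is impossible.

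Therefore $K$ is $A_2(5)$ or $A_4(3)$ for $n=15$, and $0$ or $A_2(7)$ for $n=21$. In each case $T$ exists. The lattice $L_1$ exists whenever $A_L$ lies in it. Otherwise $A_L$ lies in $L_3$ and $L_1$ is unimodular, so $m_1\equiv2\pmod8$. This happens exactly for $A_2(7)$.

\emph{The orders divisible by $4$.} These are $12,20,24,28,36,44$ and multiples of $20$ or $24$. We apply Proposition~\ref{p:2pow} and Lemma~\ref{l:Lp} to powers of $g$. For $n=4p$ this gives $C=L_4$, and $m_4$ is even by Lemma~\ref{l:local}(2). Moreover
\[\det L_4\le2^{\min(m_4,m_1)}p^{2\min(m_4,m)}.\]
For $n=28,44$ it follows that $C=0$. For $n=20$ the form $A_T$ is supported at the split prime $5$, so its signature is $0$. This contradicts \eqref{e:milgram}.

For $n=12$ the bound leaves $K=0$, $K=D_4(3)$ with $m\ge2$, or $m_1=m_4=4$ with $\det K=2^43^6$. In the last case $g^3$ has $r=a=4$, against Proposition~\ref{p:triv}. The $3$-part of $A_{D_4(3)}$ has signature $0$, so $m$ is odd in both other cases. For $K=D_4(3)$ this gives $m=3$, which occurs with $L_1=U\oplus D_4(-1)\oplus A_2(-1)$. Since $m$ is always odd for $n=12$, there is no element of order $24$.

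For $n=36$ only $L_3$, $L_4$ and $L_{12}$ can lie in $C$. Proposition~\ref{p:nine} for $g^4$ gives $L_{12}=0$. Then $\det L_3\le3^{m_3}$, and $\det L_4\le9\cdot2^{m_4}$ with $m_4$ even. Hence $C=0$.
\end{proof}

\section{Orders congruent to \texorpdfstring{$2$ modulo $4$}{2 modulo 4}}\label{s:two}
\subsection{Reduction to a definite lattice}\label{ss:red}
Until Subsection~\ref{ss:rest}, let $n=2p^k$ with $p$ odd, and suppose that $g^2$ is algebraically trivial. Let $r$, $a$ and, for $p=3$, $s$ be the invariants of $g^2$. Lemma~\ref{l:Lp}, applied to $g^{n/2p}$, shows that $g$ and $g^2$ have the same lattice $T$. Thus $C=L_2$; let $c$ be its rank.

The form $A_{K,2}\cong A_{L_1,2}$ is elementary, of length $b\le\min(c,r-c)$, and $b\equiv c\pmod2$. The odd part of $A_K$ is
\begin{equation}\label{e:odd}
A_T,\qquad A_T\oplus A_L(-1),\qquad\text{or the complement of $A_L$ in $A_T$},
\end{equation}
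according as $A_L$ lies in $L_1$, in $C$, or (only for $p=3$) in $T$. In the second case let $\gamma\in A_K$ generate $A_L(-1)$. The vectors in the coset $\gamma$ have square $\equiv2/3\pmod2$. The absence of walls means that $K$ has minimum at least $6$ and that $\gamma$, if present, has minimum at least $14/3$.

Conversely, take $T$ from Proposition~\ref{p:triv} and $K$ with these properties and $c<r$. Milgram's formula for $L_1$ follows from those for $T$ and $K$. So $g$ exists if and only if the condition for $b=r-c$, $\delta=0$ in Lemma~\ref{l:2el} holds. It remains to list the lattices $K$.

The bilinear form of $K$ is alternating on $K/2K$. Let $E\subset K(1/2)$ be the preimage of a maximal isotropic subspace. Then $E$ is integral, has minimum at least $3$, and its determinant is the odd part of $\det K$. Every vector of $K(1/2)$ lies in some such $E$. We recover $K$ from $E$ by adjoining halves of vectors in a subspace of $E/2E$ of dimension $(c-b)/2$, the \emph{glue code}. Its non-zero classes have squares divisible by $4$ and minimum at least $12$.

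\subsection{The prime \texorpdfstring{$3$}{3}}
The next proof uses shadows of odd lattices, in the manner of Rains--Sloane \cite{RS}.

\begin{lemma}\label{l:theta}
Let $E$ be a positive definite integral lattice of rank $c$ and minimum at least $3$, with $A_E\cong(\Z/3)^t$. If $c=10$, then $t\ne3,4$. If $c\le9$, one of the following holds:
\begin{enumerate}
\item $t=c$;
\item $E\cong E_6^\vee(3)\oplus[3]^{c-6}$;
\item $(c,t)=(9,6)$ and $A_E$ is hyperbolic;
\item $(c,t)=(9,7)$ and $E$ has a characteristic vector of square $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
An even $E$ of rank $10$ has determinant at least $(2/3)^{10}B_{10}>81$. After adding copies of $[3]$, we may therefore assume that $E$ is odd and $c\in\{9,10\}$. Lemma~\ref{l:pack} gives $t\ge3$.

Let $w$ be a characteristic vector, and define $j\in\{1,2,3,4\}$ by $w^2\equiv c-2j\pmod8$. The squares in the shadow $w/2+E$ are positive and congruent to $(c-2j)/4$ modulo $2$. Let $S$ be the number of shadow vectors of square $(c-2j)/4$; it is even. Let $2\nu$ be the number of vectors of square $1$ in $E^\vee(3)$, so that $\nu$ counts the summands $[3]$ of $E$.

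The even sublattice of $E\oplus[3]^j$ has the same $2$-adic discriminant form as $D_{c+j}$. By Milgram's formula its $3$-part is hyperbolic, and in particular $t+j$ is even. The Weil representation is the tensor product of its primary parts, and $\Gamma_0(3)$ fixes the zero class in that of a hyperbolic form over $\F_3$ \cite[\S4]{Sch}. Hence the theta series of $E\oplus[3]^j$ and of its shadow transform under $\Gamma_0(3)$ exactly like those of $\Z^{c+j}$. With $q=e^{\pi iz}$ and $\theta(q)=\sum_{i\in\Z} q^{i^2}$, the functions
\[F=\frac{\theta_E(q)\,\theta(q^3)^j}{\theta(q)^{c+j}},\qquad X=\frac{\theta(q^3)^4}{\theta(q)^4}=1-8q+\cdots\]
are thus invariant under the intersection of $\Gamma_0(3)$ with the theta group. This group has the four cusps $\infty,0,\frac13,1$, and $\theta$ has no zero in the upper half plane.

At $\frac13$ each theta series is replaced by that of the shadow. So $X$ has a simple zero there, and $F$ takes the value $2^{-c}S$. At $0$, the substitution $z\mapsto-1/3z$ gives
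\[X\mapsto\tfrac19(1+8q+\cdots),\qquad F\mapsto3^{-(t+j)/2}\bigl(1+2(\nu+j)q+\cdots\bigr).\]
At $1$, the series $\theta(q)$ and $\theta(q^3)$ vanish to orders $\frac38$ and $\frac18$. So $X$ has a simple pole, and $F$ has a pole of order at most $(3c+2j)/8<5$. Hence $X$ is a Hauptmodul and $F=P(X)$ for a polynomial $P$ of degree at most $4$. Since $\theta_E\equiv1\pmod{q^3}$, we obtain, with $e=c+j$,
\[P(0)=\frac S{2^c},\quad P(\tfrac19)=3^{-(t+j)/2},\quad\frac{P'}{P}(\tfrac19)=\tfrac94(\nu+j),\quad P=X^{e/4}+O((X-1)^3).\]
The residues of $P\,dX/\bigl(X(9X-1)^2(1-X)^3\bigr)$ at $0,\frac19,1$ add up to zero. This reads
\begin{equation}\label{e:theta}
2^{12-c}S=2(e-4)(e-26)+243+\lambda\,(5-2j-2\nu),\qquad\lambda=3^{6-(t+j)/2}.
\end{equation}
For $c=10$ and $t=3,4$, the non-negative values of the right side are $276$, $114$ and $46$. None is divisible by $8$.

For $c=9$ and $j=1,2,3,4$, the right side is
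\[51+\lambda(3-2\nu),\quad33+\lambda(1-2\nu),\quad19-\lambda(1+2\nu),\quad9-\lambda(3+2\nu).\]
For $3\le t\le8$, it is a non-negative multiple of $16$ only if $(j,t,\nu)$ is $(2,8,6)$, $(4,8,3)$, $(4,6,0)$ or $(3,7,0)$. If $t=8$, then $E=E'\oplus[3]^3$ and $E'^\vee(3)$ has rank $6$ and determinant $3$. Lemma~\ref{l:small} gives (2). If $\nu=0$, no summand $[3]$ was added. We get (3), or else $S=2$ and (4).
\end{proof}

\begin{proposition}\label{p:six}
For $p=3$, the isometry $g$ exists if and only if $r\equiv2s+2\pmod8$. The lattices $K$ that occur are those listed for $n=6$ in Table~\ref{tab:B}. When $A_L$ lies in $C$, the class $\gamma$ is unique up to $O(K)$.
\end{proposition}
\begin{proof}
Let $t\in\{s-1,s\}$ be the length of $A_{K,3}$. By \eqref{e:milgram} and \eqref{e:odd},
\begin{equation}\label{e:sig3}\sign A_{K,3}-2t\equiv r-2-2s\pmod8.\end{equation}
We have $\det K=2^b3^t$, with $b\le\min(c,r-c)$ and $r\le\min(22,26-2t)$. For $c\ge10$, Lemma~\ref{l:pack} leaves only $c=10$ and $t=3,4$. So we are in one of the four cases of Lemma~\ref{l:theta}.

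In case (3), Lemma~\ref{l:pack} gives $b\ge5$, so $(r,s)=(14,6)$. Then $\sign A_{K,3}=4$ by \eqref{e:sig3}, a contradiction.

In case (4) we have $r\le12$, so $b\le3$. Every choice of $E$ has a characteristic vector of square $3$; let $w,w'$ belong to two choices. Then $w-w'$ has even products with the intersection of all $E$, which is $2$-adically dual to $K(1/2)$. So $(w\pm w')/2\in K(1/2)$. Their squares add up to $3$, whence $w=\pm w'$. It follows that $x^2\equiv(w,x)\pmod2$ on all of $K(1/2)$. This makes $K(1/2)$ integral, so $b=9$, a contradiction.

In cases (1) and (2) we have $\sign A_{K,3}=2t$. Hence $r\equiv2s+2\pmod8$.

In case (1) we have $c\le8$, and we may take $E=[3]^c$. Indeed, if $c=8$ then $r=10$ and $b<c$, so $E$ can be chosen odd. Thus $K=K_0(3)$, where $K_0$ is obtained from $A_1^c$ by a doubly even code. Suppose $A_L$ lies in $C$. Then $\gamma$ corresponds to a class of $K_0/3K_0$ with squares $\equiv2\pmod6$ and minimum at least $14$. It has a representative in $A_1^c$ with coordinates $0,\pm1$, which must have weight $7$. So $(r,c)$ is $(8,7)$ or $(10,8)$, and the code has dimension at least $3$. Some word of weight $4$ is then contained in the support. Subtracting three times a corresponding glue vector lowers the square to $8$, a contradiction.

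Therefore $A_L$ lies in $L_1$ or in $T$, and $c=\min(a,s)\le7$. The doubly even codes give $K_0=A_1^c$, $D_4\oplus A_1^{c-4}$, $D_6\oplus A_1^{c-6}$ or $E_7$. Those with $b\le r-c$ all occur, and there is at least one for each triple with $r\equiv2s+2\pmod 8$.

In case (2) write $c=6+i$. The non-zero classes of $E_6^\vee(3)$ modulo $2$ have minimum $4$ or $6$. So the glue code has dimension at most $i$, and $r\ge c+b\ge12$. Hence $(r,s)=(12,5)$ or $(14,6)$, and $i\le1$. The glue code is then zero by parity. For $(12,5)$ we have $b=r-c=6$ and $\delta=0$, and $L_1$ does not exist by Lemma~\ref{l:2el}. For $(14,6)$ we have $a=5$, and $A_L$ lies in $L_1$ if $i=0$ and in $C$ if $i=1$.

In the last case $K^{(3)}=E_6(\frac23)\oplus[\frac23]$. The non-zero classes of $E_6/3E_6^\vee$ form three orbits, of minima $2,4,6$. So the classes of $A_{K,3}$ of square $2/3$ form three orbits, of minima $\frac23,\frac83,\frac{14}3$. Only the last is allowed.
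\end{proof}

\subsection{The primes \texorpdfstring{$p\ge5$}{p at least 5}}
Put $\eps=1$ if $A_L$ lies in $C$ and $\eps=0$ otherwise, so $\det E=p^a3^\eps$. The $p$-part of $A_{[2p]}$ has signature $0$ if $p\equiv1\pmod4$, and $2$ otherwise. So \eqref{e:milgram} prescribes $\tau=\tau(E)$. The cases with $a>0$ are:
\[\small\setlength{\arraycolsep}{3pt}\begin{array}{c|cccc|cccc|cc|c|c|c|c}
p&5&5&5&5&7&7&7&7&11&11&13&17&19&23\\
r&4,12,20&8,16&4,12&8&6&18&12&6&14&4&12&8&6&2\\
a&1&2&3&4&1&1&2&3&1&2&1&1&1&1\\
\tau&+&-&+&-&+&-&-&-&+&-&+&-&+&-
\end{array}\]

\begin{proposition}\label{p:five}
For $p\ge5$, the lattices $K$ that occur are those listed for $n=2p$ in Table~\ref{tab:B}.
\end{proposition}
\begin{proof}
If $\eps=1$, then $K^{(3)}$ has minimum at least $14/3$. If $E_0$ is the even sublattice of $E$, the squares in $E_0^{(3)}\setminus E_0$ are at least $7/3$ and $\equiv4/3\pmod2$. So $E_0^{(3)}$ has minimum at least $10/3$. Hence, for $\eps=1$,
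\[\det K\ge9(7/9)^cB_c,\qquad\det E\ge\tfrac94(5/9)^cB_c .\]
Together with $2^bp^a3^\eps\ge B_c$ and $b\le\min(c,r-c)$, this gives $K=0$ for $a=0$, and $c\le3-\eps$ for $a=1$. It also gives
\[c\le4,\ 7,\ 6,\ 7,\ 4,\ 3\quad\text{for}\quad(p,a)=(5,2),\ (5,3),\ (5,4),\ (7,2),\ (7,3),\ (11,2).\]

\emph{The case $a=1$.} In rank one, $E=[p]$, or $E=[3p]$ with $p\equiv1\pmod3$. In higher rank $p\le19$. For $\eps=0$ the reduced binary forms are $[3,1,4]$, $[3,1,6]$ and $[4,1,5]$. A ternary form would have determinant $17$ or $19$. Its reduced diagonal has product at most $38$, so it is $(3,3,3)$ or $(3,3,4)$, with other entries $0,\pm1$. These give determinant $16$ or at least $20$. For $\eps=1$ and $c=2$, the integral form $E^{(3)}(3)$ has determinant $3p\le57$ and minimum at least $7$. Reduced forms with this minimum have determinant $40,45,47,48,49,52,54,55,56$ or more than $57$, so there is none. Glue codes are zero by Lemma~\ref{l:pack}. Comparing $\tau$ gives the entries with $a=1$, and nothing for $p=23$.

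\emph{The case $(11,2)$.} If $c=2$, then $\tau=(\frac3{11})^\eps=+$, which is wrong. If $c=3$, then $b=1$ and $\det K\le726$, so $K$ has minimum at most $10$. Since $\tau=-$, all squares of vectors of $K$ are squares modulo $11$. But $6$, $8$ and $10$ are not.

\emph{The cases $(7,2)$ and $(5,3)$.} Let $\tilde E=E$ if $\eps=0$, and let $\tilde E$ be the overlattice of index $3$ of $E\oplus A_2$ if $\eps=1$. It has rank at most $9$, no vector of square $1$, and root system $\emptyset$ or $A_2$ respectively. Its discriminant form is isotropic, so
\[\tilde E=\{x\in N:(x,v)\equiv0\bmod p\},\qquad v\in N\setminus pN^\vee,\quad v^2\equiv0\bmod p.\]
Here $N$ is unimodular for $p=7$, and has determinant $5$ and $\tau=+$ for $p=5$. Two coordinates of a linear form $D_j\to\F_p$ that agree up to sign give a root in its kernel. So $D_j\subset N$ implies $j\le(p+1)/2+2$. By Lemma~\ref{l:small}, $N=\Z^j$ for $p=7$, and $N=[5]\oplus\Z^j$ or $A_4\oplus\Z^j$ for $p=5$. The coordinates of $v$ in $\Z^j$ are non-zero modulo $p$, and distinct up to sign except for at most one triple.

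For $p=7$ this leaves, up to scalars and signed permutations, $v=(1,2,3)$ and $v=(1,1,1,2)$. In the first case the non-zero classes of $E/2E$ have minima $3,5,5,5,6,6,6$. So $K$ is
\[K_3=\{x\in\Z^3:x_1+2x_2+3x_3\equiv0\bmod7\}(2).\]
In the second case $E=[7]\oplus[21]$, and $K=[14]\oplus[42]$ or $A_2(7)$.

For $p=5$, the $A_4$-component of $v$ is equivalent to $(0,1,2,3,4)$ or to $(0,0,0,x,-x)$. A component of $v$ in $\Z^j$ or $A_4$ contributes $0$ or $\pm1$ to $v^2$ modulo $5$ if it gives no root, and $\pm2$ if it gives $A_2$. Hence $\eps=0$, and $E$ is $[5]^3$, or
\[Q=\{(x,y)\in A_4\oplus\Z^2:\textstyle\sum ix_i+y_1+2y_2\equiv0\bmod5\},\]
or the sublattice $A_4^\vee(5)$ of $Q$ given by $y=0$. The $15$ non-zero classes of $Q/2Q$ with squares divisible by $4$ contain vectors of square $4$. These are the cyclic shifts of $(0,1,-1,-1,1;0,0)$ and vectors $(e_i-e_{i'};\pm1,\pm1)$. So the glue code is zero in all three cases. We get $[10]^3$, $A_4^\vee(10)$ and $K_6=Q(2)$, and $r=12$ since $b=c\ge3$.

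In the remaining cases put $u=c-a$ and $E^*=E^{(p)}(p)$. This lattice has determinant $p^u3^\eps$ and $\tau(E^*)=\tau\cdot(\frac3p)^\eps$. Since $E=E^{*(p)}(p)$, the minimum of $E^{*(p)}$ is at least $3/p$.

\emph{The case $(7,3)$.} Here $u\le1$. If $u=0$, then $E=[7]^2\oplus[21]$, and $K=[14]^2\oplus[42]$ or $A_2(7)\oplus[14]$. If $u=1$, then $b\le2$, so the glue code is non-zero.

For $\eps=0$ we get $E^*=\Z\oplus(A_2\oplus[21])^+$, so $E(2)=K_3\oplus[14]$. The three classes of minimum $5$ above are permuted cyclically by an isometry. So there is one glue code up to isometry. It gives $K_4=(K_3\oplus[14])^+$, where we adjoin half the sum of vectors of squares $10$ and $14$ in the two summands.

For $\eps=1$, $E^*$ is the complement of $A_2$ in a lattice of rank $6$, determinant $7$ and $\tau=+$. A summand $[7]$ or $[2,1,4]$ would give a vector of square $1/7$ or $2/7$ in $E^{*(7)}$. So this lattice is $(D_5\oplus\Z z)^+$, with $z^2=28$ and glue vector $\omega+z/4$, where $\omega=(\frac12,\dots,\frac12)$. Place $A_2$ in the first three coordinates. In the basis $f_1=z/7$, $f_2=e_4+z/14$, $f_3=e_5+z/14$, $f_4=\omega-z/28$, the Gram matrix of $E$ is
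\[\begin{pmatrix}4&2&2&-1\\2&8&1&3\\2&1&8&3\\-1&3&3&9\end{pmatrix}.\]
The non-zero classes modulo $2$ with squares divisible by $4$ contain $f_1,f_2,f_3,f_2-f_1,f_3-f_1$, all of square at most $8$. So there is no non-zero glue code.

\emph{The cases $(5,2)$ and $(5,4)$.} Here $u\le2$. First let $\eps=0$, so $\tau(E^*)=-$ and $u>0$. We find a non-zero vector of square at most $2/5$ in $E^{*\vee}$, which is a contradiction. If $u=1$, the summand $[2,1,3]$ of $E^*$ provides it. If $u=2$, gluing $E^*$ with $[5]$ shows that $E^*=w^\perp\subset N$, where $w^2=5$ and $N$ is $[2,1,3]\oplus\Z^j$ or $(E_6\oplus\Z z)^+$ with $z^2=15$. In the first case, project a dual vector of square $2/5$ to $w^\perp$. In the second case $w$ has component $\pm z/3$, and $z/5$ projects to a vector of square $2/5$.

So $\eps=1$, $\tau(E^*)=+$, and $A_{E^*,3}$ is the form of $A_2$. If $u=0$, then $E^*=A_2\oplus\Z^{c-2}$. This gives $A_2(10)$, $A_2(10)\oplus[10]^2$ and $K_4'=(A_2(10)\oplus[10]^2)^+$. In the last one we adjoin half the sum of minimal vectors of the three summands.

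If $u=1$, then $E^*=h^\perp$ for a vector $h$ of square $3$ in a lattice of rank $4$ or $6$, determinant $5$ and $\tau=+$. A summand $[5]$ is impossible. So this lattice is $A_4\oplus\Z^2$, $h=\alpha+e_1$ with $\alpha$ a root, and $a=4$. Thus $E=R\oplus[5]$, where $R$ is $A_4^\vee$ with the form $5(y^2+(y,\alpha)^2)$. The non-zero classes of $R/2R$ have minima $4,6,9,11$, and the six classes of minimum $11$ are permuted transitively. As $b\le3$, we get exactly one lattice, $K_5=(R(2)\oplus[10])^+$, where we adjoin half the sum of vectors of squares $22$ and $10$. It has no walls. Indeed, squares in $R^{(3)}\setminus R$ are at least $4-\frac53=\frac73$, and those of the new vectors of $\gamma$ are at least $\frac12(\frac73+5)>\frac83$.

If $u=2$, then $E^*$ has index $5$ in $N=A_2\oplus\Z^{c-2}$. So $E=(N+\Z v/5)(5)$, where $v\in N$ and $5\mid v^2$. After replacing $v$ by an equivalent multiple, its $A_2$-component has square $0$, $2$ or $6$, and its other coordinates lie in $\{0,1,2\}$. Since $v^2\ge15$, we have $c=6$ and $v=(3\omega;1,2,2,0)$ or $(\alpha;1,2,2,2)$, with $\alpha$ a root and $\omega$ minimal in $A_2^\vee$. In the first case $(\omega;2,-1,-1,0)/5$ has square $4/3$ in $E^{(3)}$, which is not allowed. In the second case the vectors
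\[(\alpha;1,-3,2,2)/5,\qquad(\alpha;-4,-3,-3,2)/5,\qquad(2\alpha;-3,-1,-1,-1)/5\]
have squares $4,8,4$ in $E$. Up to permutations of the last three coordinates, they represent all non-zero classes of $E/2E=N/2N$ with squares divisible by $4$ and $A_2$-component $0$ or $\alpha$. So the glue code meets a hyperplane trivially, and $b\ge4>r-c$, a contradiction.

Finally, none of the lattices found has $b=r-c$ and $\delta=0$. So all of them occur.
\end{proof}

Propositions~\ref{p:triv}, \ref{p:six} and~\ref{p:five} also give the entries of Table~\ref{tab:B} for $n=18,50,54$ with $g^2$ algebraically trivial.

\subsection{The remaining cases}\label{ss:rest}
\begin{proposition}\label{p:rest}
The other effective isometries of order $n\equiv2\pmod4$, $n>2$, have
\[(n,K)=(18,D_4(3)),\quad(42,0),\quad(42,A_2(7)),\quad(66,0),\]
and each of these occurs.
\end{proposition}
\begin{proof}
Either $n\in\{18,54\}$ and $g^2$ is as in Proposition~\ref{p:nine}, or $n\in\{30,42,66\}$. We apply Proposition~\ref{p:six} to $g^{n/6}$.

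Among the triples of Proposition~\ref{p:nine}, only $(12,4,5)$ has $r\equiv2s+2\pmod 8$, so $n=18$. Lemma~\ref{l:Lp} gives $L_9=0$, and then $L_3=0$ by Lemmas~\ref{l:pack} and~\ref{l:glue}. So $g$ and $g^3$ have the same lattice $K$, which is $[6]^4$ or $D_4(3)$. It contains $A_2(3)$, hence is $D_4(3)$, and $-g$ acts on it as a rotation of order $3$ of a sublattice $A_2(3)$. For existence, note that $C\otimes\Z_3=[-3]^4$, with $-g$ permuting three summands. As its block, for $-g$, we take the sum of the lattice $Ry$ of Proposition~\ref{p:nine} and of $[-3]$ glued to a $\Phi_9$-lattice of rank one. Then $\sign A_T=2-2=0$, so $T$ exists, and we take $L_1=U\oplus D_4(-1)\oplus A_2(-1)$.

For $n=42$ the triple of $g^{14}$ is $(12,0,1)$, $(10,1,0)$ or $(10,1,2)$. For $n=66$ the triple of $g^{22}$ is $(4,0,1)$. The triple $(10,1,2)$ is excluded, and in the other cases $g^{n/6}$ is algebraically trivial. So $g^{n/2}$ is $1$ on the invariant lattice of $g^2$ and $-1$ on its complement. This involution exists because $L$ is the direct sum of the two lattices.

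Let $n=30$. If $g^2$ has $K=A_4(3)$, then $g^{10}$ has $r\in\{8,16\}$ and $s=5$, which is excluded. If $g^2$ has $K=A_2(5)$, then $g^{10}$ has $(a,s)=(1,2)$, so $g^5$ has $K=[6]$. A generator $x$ of this lattice is glued at $3$ to a vector $y\in A_2(-5)$ of square $-30$. Then $(x+y)/3\in C$ has square $-4$, and is a wall.
\end{proof}

\section{Conjugacy classes}\label{s:conj}

\begin{theorem}\label{t:main}
The conjugacy classes of effective involutions correspond bijectively to the $176$ entries of Table~\ref{tab:inv}. Those of composite order correspond bijectively to the $48+73$ entries of Tables~\ref{tab:A} and~\ref{tab:B}. There are $72$ classes of odd prime order.
\end{theorem}
\begin{proof}
\emph{Involutions.} The lattices $L_1$ and $T$ are as in Lemma~\ref{l:2el}, with opposite $2$-parts, and $A_L$ lies in one of them. Both are rigid, so $(r,b,\delta)$ and the position of $A_L$ determine the class. The $2$-part of $A_{L_1}$ has signature $4-r$ if $A_L$ lies in $L_1$, and $2-r$ otherwise. The existence conditions of Lemma~\ref{l:2el} and of the paragraph before it give Table~\ref{tab:inv}.

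\emph{Odd primes.} Proposition~\ref{p:triv} gives $70$ pairs $(L_1,T)$. For $p\ne23$ the pair determines the class \cite[\S1]{BC}. For $p=23$ the hermitian genus of $T$ has three classes, three being the relative class number of $\mathbb Q(\zeta_{23})$ \cite[\S2]{BC}. The lattice $L_1=[-6,3,10]$ is unique in its genus, and $O(A_{L_1})$ is generated by $-1$ and the reflection in the first basis vector. So there are three classes of order $23$.

\emph{Composite orders.} We have shown that the entries of the tables are exactly those that occur, and they are conjugacy invariants. Let $g,g'$ have the same entry. There is an equivariant isometry $\alpha\colon C\to C'$, compatible with $\gamma$ if $A_L$ lies in $C$. Indeed, the action on $K$ is $-1$, or up to sign a Coxeter element of $A_2$, of $A_4$ or of some $A_2\subset D_4$, or a square root of $-1$ in $O(D_4)$. Each of these is unique up to conjugacy.

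The map $\alpha$ extends to an equivariant isometry $\phi$ of $L\otimes\widehat\Z$. To see this, first split off the summand $Ry$ in the cases of Proposition~\ref{p:nine}, where the extension was constructed. Every other block involves at most two of $L_1$, $C$, $T$, glued along their whole discriminant forms or as in \eqref{e:pos}. The completions of $L_1$ and $T$ are determined by the entry. Isometries of discriminant forms lift for $L_1\otimes\Z_\ell$ at every prime \cite[Theorem 1.9.5]{Nik}, and for $T\otimes\Z_\ell$ at odd primes by Lemma~\ref{l:local}(3). At $\ell=2$ every non-trivial gluing involves $L_1$. Together with Witt's theorem in case \eqref{e:pos}, this gives $\phi$.

In every entry $L_1$ is rigid, either by Lemma~\ref{l:2el} or because its rank is at least $2$ plus its length. We check that $T$ satisfies $(*)$. At a prime where $T$ has a non-zero unimodular Jordan component, use $u/\bar u$ on a summand of rank one, or $\operatorname{diag}(u,\bar u^{-1})$ on a hyperbolic plane. In the situation of Lemma~\ref{l:local}(2) with $\ell$ odd, use $u/\bar u\equiv1\pmod\pi$ on a summand of rank one. For $\ell=2$, use the quasi-reflection with eigenvalue $u/\bar u\equiv1\pmod{\pi^2}$ in a vector $x$ with $h(x,x)=\pi\bar\pi$. All these act trivially on $A_T$.

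This leaves $m=1$, $C\neq0$ and $n\in\{15,21,27,42\}$. For $n\ne27$, $A_T$ is the ring $\F_{25}$, $\F_{81}$ or $\F_7\times\F_7$. Its elements of norm one form a group of order $6$, $10$ or $6$, covered by the roots of unity. For $n=27$ we have $A_T=\cO/\pi^3$. Here $u/\bar u$ is congruent to a power of $\zeta_{27}$ modulo $\pi^2$, and an element of norm one that is $1$ modulo $\pi^2$ is $1$ modulo $\pi^3$. So $(*)$ holds in all cases.

By rigidity and Lemma~\ref{l:global}(2), there are equivariant isometries $L_1\to L_1'$ and $T\to T'$ that agree with $\phi$ on the discriminant groups. Their sum with $\alpha$ respects the glue. It therefore extends to an isometry of $L$ conjugating $g$ to $g'$.
\end{proof}

\begin{remark}
Two involutions in Table~\ref{tab:inv}, those with $L_1=U\oplus D_4(-1)$ and with $T=A_2(2)$, do not appear in the May 2024 version of \cite{BG}. The composite orders with $K=0$ in our tables agree with those found in \cite{Mul}, as do the orders $6$ and $18$ for which such an action can be non-trivial on $A_L$.
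\end{remark}

\appendix
\section{Tables of effective isometries}
In Table~\ref{tab:inv}, $b$ and $\delta$ refer to $A_{L_1,2}$. We always have $1\le r\le22$, $b\le\min(r,24-r)$ and $b\equiv r\pmod2$. Congruences in the table are modulo $8$.

{\small
\begin{longtable}{cclc}
\caption{Involutions.}\label{tab:inv}\\
\toprule $A_L$ in&$\delta$&$(r;b)$&classes\\\midrule
$L_1$&1&$b\ge1$, except $b=1$, $r\equiv\pm1$ and $b=2$, $r\equiv0$&70\\
$L_1$&0&$(4;0,2)$, $(8;2,\dots,8)$, $(12;0,\dots,10)$, $(16;2,4,6)$, $(20;0,2,4)$&18\\
$T$&1&$b\ge1$, except $b=1$, $r\equiv5,7$ and $b=2$, $r\equiv6$&69\\
$T$&0&$(2;0,2)$, $(6;2,4)$, $(10;0,\dots,10)$, $(14;2,\dots,10)$, $(18;0,2,4)$, $(22;2)$&19\\
\bottomrule
\end{longtable}}

In Table~\ref{tab:A} we give $(r;a)$, with $|A_T|=p^a$, if $n$ is a power of $p$, and $r$ otherwise. On the multiples of $A_2$, $D_4$ and $A_4$, the isometry has minimal polynomial $\Phi_3$, $\Phi_4$ and $\Phi_5$ respectively.

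{\small
\begin{longtable}{llclc}
\caption{Composite orders $n\not\equiv2\pmod4$.}\label{tab:A}\\
\toprule $n$&$K$&$A_L$ in&$(r;a)$ or $r$&classes\\\midrule
4&0&$L_1$&$(4;0,2)$, $(8;2,4,6,8)$, $(12;0,2,4,6)$, $(16;2,4)$, $(20;0,2)$&14\\
8&0&$L_1$&$(8;2,4)$, $(16;2)$&3\\
16&0&$L_1$&$(8;2)$&1\\
9&0&$L_1$&$(6;1,3)$, $(12;0,2)$, $(18;1)$&5\\
9&0&$T$&$(6;3)$, $(12;2)$, $(18;1)$&3\\
9&$A_2(3)$&$L_1$&$(6;3)$, $(12;4)$&2\\
9&$A_2(3)$&$T$&$(6;5)$, $(12;4)$&2\\
25&0&$L_1$&$(4;1)$&1\\
27&0&$L_1$&$(6;1)$&1\\
27&$A_2(3)$&$L_1$&$(6;3)$&1\\\midrule
12&0&$L_1$&4, 12, 20&3\\
12&$D_4(3)$&$L_1$&12&1\\
15&$A_2(5)$, $A_4(3)$&$L_1$&8, 16&4\\
21&$A_2(7)$&$L_1$ or $C$&12&2\\
21, 28, 36&0&$L_1$&12&3\\
33, 44&0&$L_1$&4&2\\
\bottomrule
\end{longtable}}

In Table~\ref{tab:B}, each lattice $K$ in a row together with each value of $r$ in that row gives one class. The isometry is $-1$ on $K$, except in the two rows marked $\dagger$, where it has order $6$ (Proposition~\ref{p:rest}). The lattices $K_3,K_4,K_4',K_5,K_6$ are defined in the proof of Proposition~\ref{p:five}. The invariant lattice has signature $(1,r-\rk K-1)$ and discriminant form $A_{K,2}$, plus $A_L$ if $A_L$ lies in it.

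{\small
\begin{longtable}{lllll}
\caption{Composite orders $n\equiv2\pmod4$: values of $r$.}\label{tab:B}\\
\toprule $n$&$K$&$A_L$ in $L_1$&$A_L$ in $T$&$A_L$ in $C$\\\midrule
6&$0$&4, 12, 20&2, 10, 18&\\
&$[6]$&6, 14, 22&4, 12, 20&\\
&$[6]^2$&8, 16&6, 14&\\
&$[6]^3$&10, 18&8, 16&\\
&$[6]^4$, \ $D_4(3)$&12&10&\\
&$[6]^5$, \ $D_4(3)\oplus[6]$&14&12&\\
&$D_6(3)$&8&&\\
&$D_6(3)\oplus[6]$&10&&\\
&$E_7(3)$&10&8&\\
&$E_6^\vee(6)$&14&&\\
&$E_6^\vee(6)\oplus[6]$&&&14\\\midrule
10&$[10]$&4, 12, 20&&\\
&$A_2(10)$&&&8, 16\\
&$[10]^3$, \ $A_4^\vee(10)$, \ $K_6$&12&&\\
&$A_2(10)\oplus[10]^2$, \ $K_4'$, \ $K_5$&&&8\\\midrule
14&$0$, \ $K_3$&12&&\\
&$[14]$, \ $K_4$&6&&\\
&$[42]$&&&18\\
&$A_2(7)$, \ $[14]\oplus[42]$&&&12\\
&$A_2(7)\oplus[14]$, \ $[14]^2\oplus[42]$&&&6\\\midrule
18&$0$&12&18&\\
&$[6]$&6&12&\\
&$[6]^2$&&6&\\
&$D_4(3)$ $\dagger$&12&&\\\midrule
22&$0$&4&&\\
&$[22]$, \ $[6,2,8]$&14&&\\
26&$[26]$&12&&\\
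&$[78]$&&&12\\
34&$[6,2,12]$&8&&\\
38&$[38]$, \ $[8,2,10]$&6&&\\
42&$0$&12&&\\
&$A_2(7)$ $\dagger$&&&12\\
50&$[10]$&4&&\\
54&$[6]$&6&&\\
66&$0$&4&&\\
\bottomrule
\end{longtable}}

\end{document}
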